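\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\LK}{L_{K(1)}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acr}{A_{\mathrm{cris}}}
\newcommand{\hAcr}{\widehat{A}_{\mathrm{cris}}}
\newcommand{\Bcr}{B_{\mathrm{cris}}}
\newcommand{\Dcr}{D_{\mathrm{cris}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
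\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CycSp}{CycSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius eigenvalues of DG categories]
{On the Frobenius eigenvalues of DG categories with complex multiplication}
\author{Claude}
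\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Shimura--Taniyama formula for the periodic topological cyclic homology of DG categories. On an invertible noncommutative motive over a number field the Frobenius acts, at almost every prime and up to a root of unity, by an explicit Weil number determined by the Hochschild homology. For such motives and primes this proves Kontsevich's conjecture that the Frobenius eigenvalues are algebraic numbers and $\ell$-adic units. The motive is not assumed to come from a variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cC$ be a smooth and proper DG category over a finite field $k$ with $q=p^f$ elements, and let $\TP(\cC)$ be its $p$-completed periodic topological cyclic homology. The spaces $\TP_i(\cC)[1/p]$ have finite dimension over $W(k)[1/p]$ (\cite{bm}). The canonical map $\can\colon \TC^-(\cC)\to\TP(\cC)$ becomes an equivalence after inverting $p$. Hence the cyclotomic Frobenius $\varphi$ defines a semilinear operator $\phi=\varphi\circ\can^{-1}$ on these spaces, and $\phi^f$ is linear.

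For $p>2$, Petrov and Vologodsky identified $\TP(\cC)$ with the completed periodic cyclic homology of any lifting of $\cC$ over $W(k)$ (\cite{pv}, see also \cite{dr}). Thus the periodic cyclic homology of a smooth and proper DG category over a number field has a Frobenius at almost every prime, like the de Rham cohomology of a variety. A conjecture of Kontsevich (\cite{ko}), in the form given to it by Tabuada (\cite{ta}), asserts that the eigenvalues of $\phi^f$ on $\TP_i(\cC)[1/p]$ are algebraic numbers, that they are $\ell$-adic units for $\ell\ne p$, and that their complex absolute values are equal to $q^{-i/2}$. A DG category has no points to count and $\phi^f$ is not defined by a functor, so a priori the eigenvalues are arbitrary $p$-adic numbers. We treat the abelian case of this problem.

Let $F$ be a number field and $\Sigma$ the set of its embeddings into $\Qb$. A \emph{motive} over $F$ is a pair $L=(\cC,e)$, where $\cC$ is a smooth and proper DG category over $F$ and $e$ is an idempotent of the ring $K_0(\cC^{\op}\otimes_F\cC)\otimes\Qb$. Motives form a rigid symmetric monoidal category. Hochschild homology gives a symmetric monoidal functor
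$$\HH_*(L)=e\big(\HH_*(\cC/F)\otimes_{\bQ}\Qb\big)=\bigoplus_{\sigma\in\Sigma}\HH_*(L)_\sigma$$
to graded modules over $F\otimes_\bQ\Qb=\prod_{\sigma\in\Sigma}\Qb$. We say that $L$ has \emph{rank one} if every $\HH_*(L)_\sigma$ is a line, and we write $n_\sigma$ for the degree of this line. In that case the categorical dimension of $L$ is $(-1)^{n_\sigma}$. So all the $n_\sigma$ have the same parity, and the evaluation map gives a decomposition
\begin{equation}\label{phantom}
L\otimes L^\vee\simeq\one\oplus P,\qquad \HH_*(P)=0 .
\end{equation}
The motive $L$ is invertible if and only if $P=0$. We need less. Call $L$ \emph{topologically invertible} if, for some embedding $F\subset\bC$, the idempotent defining $P$ maps to zero in Blanc's topological $K$-group $\Ktop_0\otimes\Qb$ (\cite{bl}). Invertible motives have this property, as do all motives of rank one cut out of smooth proper varieties. Blanc's lattice conjecture implies that every motive of rank one has it (Lemma \ref{criteria}).

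The pair $(\cC,e)$ extends over $\cO_F[1/N]$ for some $N$ (\cite{to}), and we fix such an extension. Let $v\nmid N$ be a prime of $F$ whose residue field $k_v$ has $q=p^f$ elements, and let $\cC_v$ be the reduction of $\cC$ at $v$. For an embedding $\iota\colon\Qb\to\Qb_p$ put
$$\TP_i(L,v,\iota)=\iota(e)\big(\TP_i(\cC_v)\otimes_{\bZ_p}\Qb_p\big).$$
This is a module over $W(k_v)\otimes_{\bZ_p}\Qb_p$ with a linear action of $\phi^f$.

\begin{Th}\label{main}
Let $L$ be a topologically invertible motive of rank one over a number field $F$, and let $i$ be an integer of the same parity as the degrees $n_\sigma$.
\begin{itemize}
\item[(i)] There is an integer $w$ such that $n_\sigma+n_{c\sigma}=2w$ for every $\sigma\in\Sigma$ and every complex conjugation $c\in\Gal(\Qb/\bQ)$.
\item[(ii)] For all but finitely many $p$, all $v\mid p$ and all $\iota$, the module $\TP_i(L,v,\iota)$ is free of rank one and $\phi^f$ acts on it by a scalar $\alpha\in\Qb_p$. If $h\geq1$ and $a$ generates the ideal $v^h$, then
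\begin{equation}\label{ST}
\alpha^h=\zeta\cdot\iota\Big(\prod_{\sigma\in\Sigma}\sigma(a)^{(n_\sigma-i)/2}\Big)
\end{equation}
for a root of unity $\zeta$. In particular, $\alpha$ is a Weil number: it is algebraic, it is a unit at all primes not dividing $p$, and all its complex absolute values are equal to $q^{(w-i)/2}$.
\end{itemize}
\end{Th}

For the first cohomology of an abelian variety with complex multiplication, (\ref{ST}) is the formula of Shimura and Taniyama (\cite{st}), up to a root of unity. In general, the theorem gives the first two assertions of Kontsevich's conjecture for $L$ at almost all primes. It also shows that the third assertion holds at these primes exactly when $L$ has the Hodge symmetry $n_{c\sigma}=-n_\sigma$. Here is a consequence stated in terms of categories.

\begin{Th}\label{cm}
Let $\cC$ be a smooth and proper DG category over a number field, whose motive is finite-dimensional in the sense of Kimura. Suppose that some DG endofunctor of $\cC$ acts on the total Hochschild homology with pairwise distinct eigenvalues. Then, for almost all $v$, all eigenvalues of $\phi^f$ on $\TP_*(\cC_v)[1/p]$ are Weil numbers.
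\end{Th}

Without any assumption on endofunctors, we compute the determinant of the Frobenius on every finite-dimensional motive, up to a root of unity (Corollary \ref{det}).

Let us describe the idea of the proof. At each prime $v\mid p$, topological cyclic homology attaches to $L$ a crystalline character $\rho_v$ of the local Galois group $G_{F_v}$. If $L$ comes from a variety, then the $\rho_v$ are restrictions of a single character of $G_F$, furnished by \'etale cohomology, and (\ref{ST}) follows from the Artin reciprocity law. For a DG category the expected substitute for \'etale cohomology is $\LK K(\cC_{\overline F})$ (see \cite[Conjecture 1.2]{ma1}). However, we have no control over the size of this spectrum. We cannot even show that the summand corresponding to $L$ is nonzero.

We get around this by constructing the \emph{logarithm} of the missing character, without constructing a representation. For a $K(1)$-local symmetric monoidal stable $\infty$-category, the Bousfield--Kuhn functor gives a natural map
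\begin{equation}\label{logintro}
\{\text{invertible objects}\}\longrightarrow\pi_{-1}\End(\one).
\end{equation}
We apply it to the $K(1)$-localization of the category of motives. The target is then a $K(1)$-local $K$-group of the base field, and no longer involves $\cC$. Its elements define continuous additive characters of the global Galois group (\S\ref{logsection}). The naturality of (\ref{logintro}) with respect to $\THH$ shows that the character attached to $L$ restricts to a logarithm of $\rho_v$ at every $v\mid p$. This is enough to apply the reciprocity law (\S\ref{localsection}).

The map (\ref{logintro}) is a delooping of the logarithm studied by Rezk (\cite{re}). The $K(1)$-local logarithm of a Picard spectrum was linked with reciprocity laws by Clausen (\cite{cl}). The local Galois representations of smooth and proper categories are due to Matsumoto (\cite{ma1}, \cite{ma2}), who proved the crystalline and de Rham comparison theorems for them. Proposition \ref{local} is a version of these results in rank one. We prove it directly, in the spirit of \cite{ni} and \cite{ammn}, since we need it with coefficients and together with a monoidal statement. Tabuada verified Kontsevich's conjecture for several classes of categories whose motives can be expressed through those of varieties (\cite{ta}). To our knowledge, Theorem \ref{main} is the first algebraicity result for Frobenius eigenvalues that does not rely on such an expression.

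The result falls short of the general conjecture. We prove nothing about individual eigenvalues on a simple motive of higher rank, or about categories that do not lift to characteristic zero. We do not determine the root of unity in (\ref{ST}), and we do not claim that $w=0$.

\section{The logarithm of an invertible motive}\label{logsection}

Fix an odd prime $p$ and a finite field $\kappa$ of characteristic $p$, and put $\Lambda=W(\kappa)$. Let $S$ be the $E_\infty$-ring of spherical Witt vectors of $\kappa$. It is a finite free module over the $p$-complete sphere, and $\pi_0S=\Lambda$.

By a \emph{tensor category} we mean an essentially small, idempotent complete, stable, $S$-linear symmetric monoidal $\infty$-category. \emph{Tensor functors} are exact, $S$-linear and symmetric monoidal. If $\cP$ is a presentably symmetric monoidal stable $\infty$-category, we write $\cP_S$ for the tensor category of dualizable $S$-modules in the $p$-completion of $\cP$. For a commutative ring $A$ we put
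$$\cM(A)=\Mot(A)_S,\qquad \cN(A)=\Mod_{\THH(A)}(\CycSp)_S .$$
Here $\Mot(A)$ is the category of localizing motives of DG categories over $A$ (\cite{bgt}, \cite{ct}, \cite{hss}), and $\CycSp$ is the category of cyclotomic spectra (\cite{ns}). A smooth and proper DG category $\cC$ over $A$ defines an object $U(\cC)$ of $\cM(A)$, and
\begin{equation}\label{corep}
\map(U(\cC),U(\cD))\simeq K(\cC^{\op}\otimes_A\cD)^\wedge_p\otimes S ,
\end{equation}
where the last tensor product is taken over the $p$-complete sphere. As a functor to cyclotomic $\THH(A)$-modules, $\THH$ is a symmetric monoidal localizing invariant that preserves filtered colimits (see \cite{amn}). It therefore induces a tensor functor
$$\THH\colon\cM(A)\to\cN(A),$$
natural in $A$.

For a tensor category $\cM$ put
$$\cM_1=\Ind(\cM)\otimes\Sp_{K(1)}=\Fun^{\mathrm{ex}}(\cM^{\op},\Sp_{K(1)}).$$
There is a symmetric monoidal functor $\cM\to\cM_1$, and the mapping spectrum between the images of $X$ and $Y$ is $\LK\map_\cM(X,Y)$. In particular, the endomorphisms of the unit of $\cM_1$ form the $E_\infty$-algebra
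$$R(\cM)=\LK\End_\cM(\one)$$
over $S$. We shall use the following facts about $K(1)$-local $K$-theory.
\begin{itemize}
\item[(K1)] For every DG algebra $B$ over $\bZ$, the map $\LK K(B)\to\LK K(B[1/p])$ is an equivalence (\cite[Theorem 1.1]{bcm}).
\item[(K2)] For an algebraically closed field $\Omega$ of characteristic zero, one has $\pi_*\LK K(\Omega)=\bZ_p[\beta^{\pm1}]$, where $\beta$ is the Bott element of degree $2$ (\cite{su}).
\item[(K3)] For every DG category $\cD$ over $\bC$, the map $K(\cD)\to\Ktop(\cD)$ is a $K(1)$-equivalence. Indeed, the map from $K(\cD)$ to semi-topological $K$-theory is an equivalence modulo $p$ (\cite{ah}), and $\Ktop$ is obtained from the latter by base change along $ku\to KU$.
\item[(K4)] The functor $\LK K(-)/p^r$ preserves filtered colimits, because both $K$ and $\LK(-)/p^r$ do.
\end{itemize}

Let $\pic(\cM_1)$ be the connective spectrum of invertible objects of $\cM_1$. Its connected cover is $\Sigma\gl_1R(\cM)$. Eilenberg--MacLane spectra are $K(1)$-acyclic, so $\LK\pic(\cM_1)\simeq\Sigma\LK\gl_1R(\cM)$. By a theorem of Bousfield and Kuhn (\cite{bo}, \cite{ku}), the functor $\LK$ factors through the functor that sends a spectrum $Y$ to the base point component of $\Omega^\infty Y$, viewed as a pointed space. For an $E_\infty$-ring $R$, subtraction of $1$ identifies these pointed spaces for $Y=\gl_1R$ and $Y=R$. We obtain a map of spectra
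\begin{equation}\label{log}
\pic(\cM_1)\longrightarrow\LK\pic(\cM_1)\simeq\Sigma R(\cM),
\end{equation}
natural with respect to tensor functors. Its effect on $\pi_0$ is (\ref{logintro}). Its effect on $\pi_1$ is Rezk's logarithm.

\begin{lm}\label{rezk}
Suppose that $\Lambda\to\pi_0R(\cM)$ is an isomorphism. Then the homomorphism $\lambda\colon\Lambda^\times\to\Lambda$ induced by {\rm(\ref{log})} on $\pi_1$ does not depend on $\cM$, and its kernel consists of roots of unity.
\end{lm}

\begin{proof}
By \cite[Theorem 1.9]{re} we have $\lambda(x)=\frac1p\log\big(x^p/\psi(x)\big)$, where $\psi$ is a ring endomorphism of $\pi_0R(\cM)$ that lifts the Frobenius. The only such endomorphism of $\Lambda$ is the Witt vector Frobenius, which preserves valuations. If $\lambda(x)=0$, then $p\log x=\psi(\log x)$. Comparing valuations, we get $\log x=0$.
\end{proof}

For an algebraic extension $F$ of $\bQ$, denote by $A_F$ the integral closure of $\bZ_{(p)}$ in $F$. Note that $A_F[1/p]=F$. When a Galois group acts on a category or a spectrum, it is regarded as a discrete group.

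\begin{pr}\label{global}
Let $F$ be a number field, and let $L$ be an object of $\cM(A_F)$ that is invertible in $\cM(A_F)_1$. Then there is a continuous homomorphism
$$\gamma\colon G_F\to\Lambda$$
with the following property. Let $G$ be a subgroup of $G_F$, let $\cN$ be a tensor category with an action of $G$, and let $\omega\colon\cM(A_{\overline F})\to\cN$ be an equivariant tensor functor. Suppose that $\pi_0R(\cN)=\Lambda$ and that $\omega(L)$ is equivalent to $\one$ in $\cN_1$. Let $\rho\colon G\to\Lambda^\times$ be the character by which $G$ acts on $\pi_0\LK\map_\cN(\one,\omega(L))$. Then
$$\gamma|_G=\lambda\circ\rho .$$
\end{pr}

\begin{proof}
Write $R_{F'}=R(\cM(A_{F'}))$. By (\ref{corep}), (K1) and (K2), we have $\pi_*R_{\overline F}=\Lambda[\beta^{\pm1}]$. The group $G_F$ acts by automorphisms of $S$-algebras, so it acts trivially on $\pi_0$.

Let $y$ be the point of $\Omega^\infty\Sigma R_F$ that is the image of $L$ under (\ref{log}). Its image in $\Omega^\infty\Sigma R_{\overline F}$ is a homotopy fixed point of $G_F$. Hence $G_F$ acts on the set $T$ of homotopy classes of paths from $0$ to $y$ in $\Omega^\infty\Sigma R_{\overline F}$. Since $\pi_{-1}R_{\overline F}=0$, this set is a torsor under $\pi_0R_{\overline F}=\Lambda$. An element $g\in G_F$ acts on $T$ as the translation by some $\gamma(g)\in\Lambda$, and $\gamma$ is a homomorphism.

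Let us check continuity. The same construction for $R_{\overline F}/p^r$ gives the torsor $T/p^r\Lambda$. By (K4), the image of $y$ in $\pi_{-1}(R_{F'}/p^r)$ vanishes for some finite extension $F'$ of $F$. A path from $0$ to $y$ in $\Omega^\infty\Sigma(R_{F'}/p^r)$ defines a point of $T/p^r\Lambda$ fixed by $G_{F'}$. Thus $\gamma(G_{F'})\subset p^r\Lambda$.

Now let $T_\cN$ be the set of homotopy classes of paths from $0$ to the image of $y$ in $\Omega^\infty\Sigma R(\cN)$. The functor $\omega$ gives a $G$-equivariant map of $\Lambda$-torsors $T\to T_\cN$. So $g\in G$ acts on $T_\cN$ as the translation by $\gamma(g)$.

Finally, let $T^\times$ be the set of homotopy classes of paths from $\one$ to $\omega(L)$ in $\Omega^\infty\pic(\cN_1)$. It is the set of generators of the $\Lambda$-module $\pi_0\LK\map_\cN(\one,\omega(L))$. Hence it is a $\Lambda^\times$-torsor on which $g$ acts by $\rho(g)$. By naturality, (\ref{log}) induces a $G$-equivariant map $T^\times\to T_\cN$ compatible with $\lambda\colon\Lambda^\times\to\Lambda$. Therefore $\lambda(\rho(g))=\gamma(g)$.
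\end{proof}

The next lemma allows us to test invertibility over $\bC$.

\begin{lm}\label{descend}
Let $F\subset\bC$ be a number field, $\cD$ a smooth and proper DG category over $A_F$, and $P$ a direct summand of $U(\cD)$ in $\cM(A_F)$. If $P$ vanishes in $\cM(\bC)_1$, then it vanishes in $\cM(A_{F'})_1$ for some finite extension $F'$ of $F$.
\end{lm}

\begin{proof}
For a commutative $A_F$-algebra $B$, consider the ring spectrum $\cE(B)=\LK\End(P_B)$. By (\ref{corep}) it is a natural retract of $\LK K((\cD^{\op}\otimes\cD)_B)\otimes S$. By assumption $\cE(\bC)=0$. By (K4), the unit vanishes in $\pi_0(\cE(B)/p)$ for some finitely generated $F$-subalgebra $B\subset\bC$. Then $p$ is invertible in the $p$-complete ring spectrum $\cE(B)$, so $\cE(B)=0$.

Let $F'$ be the residue field of $B$ at a maximal ideal. It is finite over $F$. The ring map $\cE(B)\to\cE(F')$ shows that $\cE(F')=0$. Since a smooth and proper DG category is Morita equivalent to a DG algebra, (K1) gives $\cE(A_{F'})\simeq\cE(F')=0$.
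\end{proof}

\section{Cyclotomic modules of rank one. Proof of the main theorem}\label{localsection}

In this section $\THH$, its variants, and tensor products of spectra are $p$-completed. Let $k$ be a field with $q=p^f$ elements that embeds into $\kappa$. Put $W=W(k)$ and $K=W[1/p]$. Let $C$ be the completion of an algebraic closure of $K$, let $\cO$ be its ring of integers, and let $\chi\colon G_K\to\bZ_p^\times$ be the cyclotomic character. We normalize the reciprocity map $\rec\colon K^\times\to G_K^{\mathrm{ab}}$ so that uniformizers go to geometric Frobenius elements. We have
$$W\otimes_{\bZ_p}\Lambda=\prod_{\sigma\colon W\to\Lambda}\Lambda .$$

For $X\in\cN(W)$ and a $W$-algebra $B$, let $X_B\in\cN(B)$ be the base change. If $X$ is bounded below, then by \cite{ns}
$$\map_{\cN(B)}(\one,X_B)=\TC(X_B)=\mathrm{fib}\big(\varphi-\can\colon\TC^-(X_B)\to\TP(X_B)\big),$$
where $\TC^-$ and $\TP$ are the homotopy fixed points and the Tate construction for the circle action. The maps $\varphi$ and $\can$ are multiplicative and $\Lambda$-linear.

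\begin{df}
A bounded below object $X\in\cN(W)$ has \emph{type} $(m_\sigma)$ if
$$\pi_*(X\otimes_{\THH(W)}W)=\bigoplus_{\sigma\colon W\to\Lambda}H_\sigma ,$$
where $H_\sigma$ is a free $\Lambda$-module of rank one in degree $2m_\sigma$, on which $W$ acts through $\sigma$.
\end{df}

\begin{pr}\label{local}
Let $X\in\cN(W)$ have type $(m_\sigma)$.
\begin{itemize}
\item[(i)] The module $\TP_0(X_k)[1/p]$ is free of rank one over $K\otimes_{\bZ_p}\Lambda$, and $\phi^f$ acts on it by a scalar $\alpha\in\Lambda[1/p]^\times$. The odd homotopy groups of $\TP(X_k)$ vanish.
\item[(ii)] One has $\pi_0R(\cN(\cO))=\Lambda$, and $X_\cO$ is equivalent to $\one$ in $\cN(\cO)_1$.
\item[(iii)] The character $\rho\colon G_K\to\Lambda^\times$ by which $G_K$ acts on $\pi_0\LK\TC(X_\cO)$ is continuous, and
\begin{equation}\label{localformula}
\rho(\rec(b))=\alpha^{\ord(b)}\prod_\sigma\sigma(b)^{-m_\sigma}\qquad\text{for all }b\in K^\times .
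\end{equation}
\end{itemize}
\end{pr}

We first collect the computations on which the proof rests. For $B=k$ or $B=\cO$, one has (\cite[\S6.1]{bms})
$$\THH_*(B)=B[u],\quad \TC^-_*(B)=\Ainf(B)[u,t]/(ut-\xi),\quad \TP_*(B)=\Ainf(B)[s^{\pm1}].$$
Here $u$ and $s$ have degree $2$, and $t$ has degree $-2$. The map $\can$ is $\Ainf(B)$-linear, the map $\varphi$ is Frobenius semilinear, and
$$\can(u)=\xi s,\qquad\can(t)=s^{-1},\qquad\varphi(u)=s .$$
For $B=k$ we have $\Ainf(k)=W$ and $\xi=p$. For $B=\cO$ we write $\Ainf=W(\cO^\flat)$ and take $\xi=\mu/\varphi^{-1}(\mu)$, where $\mu=[\varepsilon]-1$ is Fontaine's element.

By the theorems of Suslin and Hesselholt (\cite{su}, \cite{he}; see also \cite{bcm}), the cyclotomic trace identifies the connective cover of $\TC(\cO)$ with $K(\cO)^\wedge_p\simeq K(C)^\wedge_p\simeq ku^\wedge_p$. So $\TC_{\geq0}(\cO)=\bZ_p[\beta]$, the group $G_K$ acts on $\beta$ by $\chi$, and $\pi_*\LK\TC(\cO)=\bZ_p[\beta^{\pm1}]$. The element $\varphi^{-1}(\mu)u$ is killed by $\varphi-\can$, so it is a multiple of $\beta$. Its image in $\THH_2(\cO)$ is $(\zeta_p-1)u$. Hence
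\begin{equation}\label{HTring}
\THH_*(\cO)[1/p]=C[\beta].
\end{equation}

The spectrum $\THH(\cO/p)$ has only even homotopy groups, and $\TC^-_0(\cO/p)=\TP_0(\cO/p)$ is the completion $\hAcr$ of Fontaine's ring $\Acr$ for the Nygaard filtration. This identification is functorial and compatible with $\varphi$ (\cite[Theorem 8.17]{bms}). The Frobenius carries the $j$-th step of the Nygaard filtration into $p^j\Acr$. It therefore extends to a homomorphism
$$\varphi'\colon\hAcr\to\Acr ,$$
which commutes with $\varphi$ and with $G_K$, and whose composite with $\Acr\to\hAcr$ is $\varphi$.

Finally, we need the classical description of crystalline characters in terms of Lubin--Tate characters (\cite[Chapter III, Appendix]{se}, \cite[Proposition B.4]{co}):
\begin{itemize}
\item[$(*)$] Let $\rho\colon G_K\to\Lambda^\times$ be crystalline. Suppose that $\varphi^f$ acts by $\alpha$ on $\Dcr(\rho)=(\rho\otimes_{\bZ_p}\Bcr)^{G_K}$, and that for every $\sigma$ the semilinear representation $\rho\chi^{m_\sigma}\otimes_{\sigma,W}C$ is trivial. Then $\rho$ satisfies (\ref{localformula}).
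\end{itemize}

\begin{lm}\label{free}
Let $X$ have type $(m_\sigma)$, and let $B$ be one of the rings $k$, $\cO$, $\cO/p$.
\begin{itemize}
\item[(i)] The object $X$ is invertible, and $X^\vee$ has type $(-m_\sigma)$. There is an isomorphism $\pi_*X_B\simeq\bigoplus_\sigma H_\sigma\otimes_W\THH_*(B)$, natural in the $W$-algebra $B$.
\item[(ii)] The graded modules $\TC^-_*(X_B)$ over $\TC^-_*(B)\otimes\Lambda$ and $\TP_*(X_B)$ over $\TP_*(B)\otimes\Lambda$ are invertible and even. Their inverses are the corresponding modules for $X^\vee$. Their formation commutes with base change along $k\to\cO/p$ and $\cO\to\cO/p$.
\item[(iii)] The linearized Frobenius $\TC^-_*(X_B)\otimes_{\TC^-_*(B),\varphi}\TP_*(B)\to\TP_*(X_B)$ is an isomorphism.
\end{itemize}
\end{lm}

\begin{proof}
(i) The idempotents of $W\otimes\Lambda$ decompose the underlying $\THH(W)$-module of $X$ as $\bigoplus X_\sigma$. The module $X_\sigma$ is bounded below, and $X_\sigma\otimes_{\THH(W)}W$ is a finite free $W$-module placed in degree $2m_\sigma$. By Nakayama's lemma, $\pi_{2m_\sigma}X_\sigma=H_\sigma$ and a $W$-basis of $H_\sigma$ is a basis of $X_\sigma$ over $\THH(W)$. This gives the formula for $\pi_*X_B$. It also shows that the underlying $\THH(W)\otimes S$-module of $X$ is, on each component, a shift of the unit. Hence the evaluation $X\otimes X^\vee\to\one$ is an equivalence, and $X^\vee$ has type $(-m_\sigma)$.

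(ii) The homotopy fixed point spectral sequences for $\THH(B)$ and for $X_B$ are concentrated in even degrees, so they degenerate. The ring $\TC^-_0(B)\otimes\Lambda$ is thus a limit of nilpotent extensions of $B\otimes\Lambda$. The idempotents of $B\otimes\Lambda$ that come from $W\otimes\Lambda$ lift uniquely to idempotents $\epsilon_\sigma$ of this ring. A generator of $H_\sigma$ lifts to an element $e_\sigma\in\epsilon_\sigma\TC^-_{2m_\sigma}(X_B)$. These elements define a map
$$\bigoplus_\sigma\Sigma^{2m_\sigma}\epsilon_\sigma(\THH(B)\otimes S)\longrightarrow X_B$$
of modules with a circle action, which is an equivalence by (i). All the assertions of (ii) follow from this description.

(iii) This is a map of invertible graded modules over $\TP_*(B)\otimes\Lambda$. Since $\varphi$ is multiplicative, its tensor product with the analogous map for $X^\vee$ is the identity of the unit. So it is an isomorphism.
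\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) By Lemma \ref{free}, $\TP_*(X_k)$ is even, $D=\TP_0(X_k)[1/p]$ is free of rank one over $K\otimes\Lambda$, and $\phi$ is bijective on $D$. The linear operator $\phi^f$ is multiplication by a unit of $K\otimes\Lambda$. It commutes with $\phi$, so this unit is fixed by $\varphi\otimes1$ and lies in $\Lambda[1/p]$.

(ii) We have $\pi_*R(\cN(\cO))=\Lambda[\beta^{\pm1}]$. Fix $m\geq\max_\sigma|m_\sigma|$, and put
$$M=\TC^-_{2m}(X_\cO),\qquad M'=\TP_{2m}(X_\cO).$$
Both are free of rank one over $\Ainf\otimes\Lambda$, with generators $\sum u^{m-m_\sigma}e_\sigma$ and $\sum s^{m-m_\sigma}\can(e_\sigma)$. In these bases, $\can$ is multiplication by $\sum\xi^{m-m_\sigma}\epsilon_\sigma$. In particular, it is injective modulo $p$. The map $\varphi\colon M\to M'$ is bijective. This follows from Lemma \ref{free}(iii), because $\varphi(u)$ is a unit and $\varphi$ is bijective on $\Ainf$.

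Let $d=[\kappa:\bF_p]$. Choose a basis of $M/p$ over $\cO^\flat$, and take its image under $\varphi$ as a basis of $M'/p$. The equation $(\varphi-\can)(z)=b$ becomes
$$z_j^p-\sum_{l=1}^d a_{jl}z_l=b_j\quad(1\leq j\leq d),\qquad\det(a_{jl})\neq0 .$$
It defines a finite free $\cO^\flat$-scheme of degree $p^d$ with \'etale generic fiber. The valuation ring $\cO^\flat$ has an algebraically closed fraction field, so the equation has exactly $p^d$ solutions in $\cO^\flat$ for every $b$. The modules $M$ and $M'$ are $p$-complete and have no $p$-torsion. It follows that $\varphi-\can\colon M\to M'$ is onto, and that its kernel $\TC_{2m}(X_\cO)$ is a free $\Lambda$-module of rank one. Moreover, a generator $x$ of this module is nonzero in $M/p$.

The ring $\cO^\flat\otimes\kappa$ is a product of $d$ copies of the domain $\cO^\flat$, which are permuted transitively by $\varphi\otimes1$. The map $\can$ preserves the corresponding components, and both $\varphi$ and $\can$ are injective modulo $p$. So the equation $\varphi(x)=\can(x)$ forces all components of $\can(x)\in M'/p$ to be nonzero. The same holds for a generator $y$ of $\TC_{2m}(X^\vee_\cO)$. By Lemma \ref{free}(ii), $\can(xy)$ is nonzero modulo $p$. As $xy$ lies in $\TC_{4m}(\cO)\otimes\Lambda=\Lambda\beta^{2m}$, we conclude that
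\begin{equation}\label{xy}
xy\in\Lambda^\times\cdot\beta^{2m}.
\end{equation}
Thus $x\colon\Sigma^{2m}\one\to X_\cO$ and $y\colon\Sigma^{2m}\one\to X_\cO^\vee$ are maps of invertible objects whose tensor product is an equivalence in $\cN(\cO)_1$. Hence $x$ is an equivalence there, and so is $x\beta^{-m}\colon\one\to X_\cO$.

(iii) By the definition of $\rho$, we have
\begin{equation}\label{gx}
g(x)=\rho(g)\chi(g)^m x\qquad\text{for }g\in G_K .
\end{equation}
We verify the hypotheses of $(*)$.

Choose generators $h_\sigma$ of $H_\sigma$. By Lemma \ref{free}(i) and (\ref{HTring}), the image of $x$ in $\pi_{2m}X_\cO[1/p]$ has the form
$$\sum_\sigma h_\sigma z_\sigma\beta^{m-m_\sigma},\qquad z_\sigma\in\Lambda\otimes_{\sigma,W}C .$$
By (\ref{xy}), every $z_\sigma$ is invertible. The elements $h_\sigma$ are fixed by $G_K$, so (\ref{gx}) gives
$$g(z_\sigma)=\rho(g)\chi(g)^{m_\sigma}z_\sigma .$$
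This shows that $\rho$ is continuous, and that $\rho\chi^{m_\sigma}\otimes_{\sigma,W}C$ has the invariant generator $z_\sigma^{-1}$.

It remains to compute $\Dcr(\rho)$. Let $\bar x$ be the image of $\can(x)$ in
$$\TP_{2m}(X_{\cO/p})[1/p]=M'\otimes_{\Ainf}\hAcr[1/p].$$
We claim that $\bar x\neq0$. The ring $\hAcr$ is a limit of nilpotent extensions of $\cO/p$. So, by the universal property of $\Ainf$, the map $\TP_0(\cO)\to\TP_0(\cO/p)$ is the standard map $\Ainf\to\hAcr$. Its composite with $\varphi'$ is the Frobenius of $\Ainf$ followed by the inclusion into the torsion-free ring $\Acr$. Hence $\Ainf\to\hAcr[1/p]$ is injective. Since $M'$ is free over $\Ainf$ and $\can(x)\neq0$, the claim follows.

Put $D_m=\TP_{2m}(X_k)[1/p]=D\cdot s^m$. Over $k$ we have $\phi(s)=s/p$, so $\phi^f$ acts on $D_m$ by $\alpha q^{-m}$. Base change along $k\to\cO/p$ gives a second description
$$\TP_{2m}(X_{\cO/p})[1/p]=D_m\otimes_W\hAcr .$$
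In it $G_K$ acts through the second factor, and $\varphi\circ\can^{-1}$ is $\phi\otimes\varphi$. The element $\bar x$ comes from $\TC$, so it is fixed by $\phi\otimes\varphi$. Consider
$$\tilde x=(\phi\otimes\varphi')(\bar x)\in D_m\otimes_W\Acr .$$
This element maps to $\bar x$, so it is nonzero. It is fixed by $\phi\otimes\varphi$, and it satisfies (\ref{gx}). Writing it in a basis of $D_m$ over $K\otimes\Lambda$, we get a nonzero $b\in\Bcr\otimes_{\bZ_p}\Lambda$ with
$$g(b)=\rho(g)\chi(g)^m\,b,\qquad(\varphi^f\otimes1)(b)=\alpha^{-1}q^m\,b .$$
So $b$ defines a nonzero element of $\Dcr(\rho^{-1}\chi^{-m})$. This module is free over $K\otimes\Lambda$, because the Frobenius permutes its components transitively. Its rank is at most one, hence equal to one. Therefore $\rho^{-1}\chi^{-m}$ is crystalline, and $\varphi^f$ acts on its crystalline module by $\alpha^{-1}q^m$. On $\Dcr(\chi^{-m})$ it acts by $q^m$. We conclude that $\rho$ is crystalline and that $\varphi^f$ acts on $\Dcr(\rho)$ by $\alpha$. Now $(*)$ gives (\ref{localformula}).
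\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m_\sigma=(n_\sigma-i)/2$. Choose a number field $E\subset\Qb$ that contains all the fields $\sigma(F)$ and over which $e$ is defined. We enlarge $N$ so that it is divisible by $2$ and by the discriminant of $E$, and so that the following conditions hold.
\begin{itemize}
\item[(a)] The idempotent $e$ and the decomposition (\ref{phantom}) are defined over $\cO_F[1/N]$, with coefficients in $\cO_E[1/N]$.
\item[(b)] The finitely generated $\cO_F[1/N]$-module $\HH_*(\cC/\cO_F[1/N])$ is projective.
\item[(c)] The idempotent defining $P$ vanishes in $\Ktop_0\otimes\cO_E[1/N]$, for the given embedding $F\subset\bC$.
\end{itemize}
This is possible because $K_0$ commutes with filtered colimits and $L$ is topologically invertible.

Fix $p\nmid N$ and $\iota$. Let $\Lambda=W(\kappa)$ be the closure of $\iota(\cO_E)$. The map $\sigma\mapsto\iota\sigma$ identifies $\Sigma$ with the disjoint union of the sets $\Hom(W(k_v),\Lambda)$ over all $v\mid p$. By (a), the motives $L$ and $P$ define objects of $\cM(A_F)$ that satisfy (\ref{phantom}). For $v\mid p$, let $X_v\in\cN(W(k_v))$ be the image of $\Sigma^{-i}L$ under base change and $\THH$. Since
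$$\THH(\cC_{W(k_v)})\otimes_{\THH(W(k_v))}W(k_v)\simeq\HH(\cC_{W(k_v)}/W(k_v)),$$
condition (b) shows that $X_v$ has type $(m_\sigma)$, where $\sigma$ runs over the embeddings inducing $v$. Moreover,
$$\TP_0((X_v)_{k_v})\otimes_\Lambda\Qb_p=\TP_i(L,v,\iota).$$
Proposition \ref{local} gives the first assertion of (ii), together with scalars $\alpha_v$ and characters $\rho_v\colon G_{F_v}\to\Lambda^\times$.

By (c) and (K3), the identity of $P$ vanishes in $\cM(\bC)_1$. By Lemma \ref{descend}, the object $P$ vanishes in $\cM(A_{F'})_1$ for a finite extension $F'$ of $F$. So $\Sigma^{-i}L$ is invertible there. Let $\gamma\colon G_{F'}\to\Lambda$ be the homomorphism attached to it by Proposition \ref{global}.

Let $v'$ be a prime of $F'$ above $v\mid p$. Choose an embedding of $\overline F$ into the completed algebraic closure $C$ of $F_v$ that induces $v'$. The tensor functor
$$\omega\colon\cM(A_{\overline F})\longrightarrow\cM(\cO)\xrightarrow{\ \THH\ }\cN(\cO)$$
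is equivariant for the decomposition group $G_{F'_{v'}}$. It carries $\Sigma^{-i}L$ to $(X_v)_\cO$, compatibly with the action of this group, since both are obtained by base change from $A_F$. By Proposition \ref{local}(ii), the hypotheses of Proposition \ref{global} are satisfied. Hence
\begin{equation}\label{glue}
\gamma=\lambda\circ\rho_v\quad\text{on }G_{F'_{v'}} .
\end{equation}

Now let $a\in F^\times$ be a unit at all finite primes not dividing $p$. The group $\Lambda$ is pro-$p$ and torsion-free. So $\gamma\circ\rec_{v'}$ vanishes identically when $v'$ is archimedean, and it vanishes on local units when $v'$ is finite and does not divide $p$. The Artin reciprocity law for $F'$ gives
$$\sum_{v'\mid p}\gamma(\rec_{v'}(a))=0 .$$
The image of $\rec_{v'}(a)$ in $G_{F_v}^{\mathrm{ab}}$ is $\rec_v(a)^{[F'_{v'}:F_v]}$. By (\ref{glue}), the sum is therefore equal to
$$[F':F]\cdot\lambda\Big(\prod_{v\mid p}\rho_v(\rec_v(a))\Big).$$
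Lemma \ref{rezk} and formula (\ref{localformula}) now show that
\begin{equation}\label{product}
\prod_{v\mid p}\alpha_v^{\ord_v(a)}\cdot\iota\Big(\prod_{\sigma\in\Sigma}\sigma(a)^{-m_\sigma}\Big)\quad\text{is a root of unity.}
\end{equation}
Taking for $a$ a generator of $v^h$, we obtain (\ref{ST}).

To prove (i), apply (\ref{product}) to a global unit $\eta$. It says that $\prod\sigma(\eta)^{m_\sigma}$ is a root of unity. Embed $\Qb$ into $\bC$, and let $c$ be the resulting complex conjugation. Then
$$\sum_\sigma(m_\sigma+m_{c\sigma})\log|\sigma(\eta)|=0 .$$
By Dirichlet's theorem, the vectors $(\log|\sigma(\eta)|)_\sigma$ span the space of $c$-invariant real vectors with sum zero. So $m_\sigma+m_{c\sigma}$ does not depend on $\sigma$. Its value is $2\sum m_\sigma/[F:\bQ]$, which does not depend on $c$. Denoting this integer by $w-i$, we get (i).

Finally, the algebraic number $\delta=\prod\sigma(a)^{m_\sigma}$ in (\ref{ST}) is a unit away from $p$. For every complex conjugation $c$ we have $\delta\cdot c(\delta)=N_{F/\bQ}(a)^{w-i}$, and $|N_{F/\bQ}(a)|=q^h$. This proves the last assertion of (ii).
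\end{proof}

\begin{rem}
(i) By a classical criterion of Weil, part (i) of the theorem implies that there is an algebraic Hecke character of $F$ of infinity type $(m_\sigma)$. Formula (\ref{ST}) says that this one character gives the Frobenius eigenvalues, up to roots of unity, for almost all $p$ at once.

(ii) Suppose that $F$ has a real place. Then every $\sigma$ is fixed by some complex conjugation. So $n_\sigma=w$ for all $\sigma$, and $\alpha$ is $q^{(w-i)/2}$ times a root of unity.
\end{rem}

\section{Determinants and complex multiplication}

A motive $M$ is \emph{finite-dimensional} if $M=M^+\oplus M^-$, where some exterior power of $M^+$ and some symmetric power of $M^-$ vanish. We use the following results of Kimura and O'Sullivan (see \cite[\S9]{ak}). Finite-dimensional objects are stable under tensor products, duals and direct summands. If $M^+$ or $M^-$ has categorical dimension zero, then it is zero. The algebra $\End(M)$ has a nilpotent ideal of finite codimension.

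\begin{lm}\label{criteria}
Let $L=(\cC,e)$ be a motive of rank one over $F\subset\bC$, and put $\cD=(\cC\otimes_F\cC^{\op})_\bC$. Then $L$ is topologically invertible in each of the following cases.
\begin{itemize}
\item[(i)] The motive $L$ is invertible or finite-dimensional.
\item[(ii)] The Chern character $\Ktop_0(\cD^{\op}\otimes\cD)\otimes\bQ\to\HP_0(\cD^{\op}\otimes\cD)$ is injective.
\end{itemize}
\end{lm}

The condition in (ii) is a part of the lattice conjecture, and it holds for the category of perfect complexes on a smooth proper variety (\cite{bl}).

\begin{proof}
(i) If $L$ is invertible, then $P=0$. If $L$ is finite-dimensional, then so is $P$. Both $P^+$ and $P^-$ have zero Hochschild homology. So they have dimension zero, and again $P=0$.

(ii) Periodic cyclic homology is symmetric monoidal on smooth and proper DG categories over $\bC$. So $\HP_0(\cD^{\op}\otimes\cD)$ is the algebra of even endomorphisms of $\HP_0(\cD)\oplus\HP_1(\cD)$, and the Chern character of a bimodule is the operator that it induces. The idempotent defining $P$ acts by zero on $\HH_*(\cD)\otimes_\bQ\Qb$. By the Hodge-to-de Rham spectral sequence, it acts nilpotently on $\HP_*(\cD)\otimes_\bQ\Qb$, hence by zero. Thus its Chern character vanishes, and so does its class in $\Ktop_0\otimes\Qb$.
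\end{proof}

\begin{cor}\label{det}
Let $M$ be a finite-dimensional motive over a number field $F$, let $i$ be an integer, and put
$$d_\sigma=\sum_{j\in\bZ}j\cdot\dim\HH_{i+2j}(M)_\sigma .$$
For almost all $v$ and all $\iota$, the determinant of $\phi^f$ on $\TP_i(M,v,\iota)$ is a Weil number. If $v^h=(a)$, then its $h$-th power is $\iota\big(\prod_\sigma\sigma(a)^{d_\sigma}\big)$ times a root of unity.
\end{cor}

\begin{proof}
The functors $\HH_*(-)$ and $\TP_*(-,v,\iota)$ are symmetric monoidal, the latter by the K\"unneth theorem (\cite{bm}, \cite{amn}), and $\phi$ is multiplicative. So both functors take $M^+$ to an even module and $M^-$ to an odd one. If $i$ is even, put $r=\dim M^+$ and $L=\bigwedge^rM^+$. If $i$ is odd, put $r=-\dim M^-$ and $L=\Sym^rM^-$. Then $L$ has rank one, its degrees are $n_\sigma=ri+2d_\sigma$, and $\TP_{ri}(L,v,\iota)$ is the top exterior power of $\TP_i(M,v,\iota)$. By Lemma \ref{criteria}(i), Theorem \ref{main} applies to $L$ and the integer $ri$.
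\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
The class of the endofunctor in the endomorphism algebra of the motive of $\cC$ is algebraic over $\Qb$. Its spectral idempotents decompose this motive into finitely many summands $L$, all finite-dimensional. Each space $\HH_*(L)_\sigma$ is a generalized eigenspace of the endofunctor on $\HH_*(\cC/F)\otimes_{F,\sigma}\Qb$, so it has dimension at most one. Its Euler characteristic is $\dim L$, which does not depend on $\sigma$. Hence either $L$ has rank one or $\HH_*(L)=0$.

In the second case $L=0$, as in the proof of Lemma \ref{criteria}(i). In the first case Theorem \ref{main} applies. It shows that, for almost all $v$, the eigenvalues in the degrees of the same parity as the $n_\sigma$ are Weil numbers. In the other degrees the groups vanish by Proposition \ref{local}(i).
\end{proof}

We end with a comment on higher rank. The only global input in our argument is Proposition \ref{global}. Its proof uses the fact that the invertible objects form the infinite loop space of a spectrum whose $K(1)$-localization is known. The objects of a fixed rank $r>1$ form no such spectrum. We do not know how to attach a global invariant to a motive of higher rank that would detect the traces of the local Galois representations of \cite{ma1}, and not just their determinants.

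\end{document}
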